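\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\scC}{\mathcal C}
\newcommand{\scK}{\mathcal K}
\newcommand{\scM}{\mathcal M}
\newcommand{\scP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tp}{top}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\bigskip{\it Proof.\/} }
\newcommand{\done}{\hfill$\square$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf Hemispherical Spaces and $E_n$ Operads}

\bigskip
In this note spaces are compactly generated Hausdorff, products and
subspaces are formed in that category, and $I=[0,1]$. A bar denotes the
action of $\ZZ/2$. Subposets carry the induced order. The realization of
the nerve of a finite poset $J$ is written $|J|$. Realization commutes with
finite products, so it turns poset operads into topological operads.
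I will use two textbook properties of a closed cofibration $A\subset B$
(cf. \cite[\S\S6--7]{St}):
\begin{description}
\item[{\rm (a)}] There is a map $u:B\to I$ with $u^{-1}(0)=A$.
\item[{\rm (b)}] The inclusion
$A\times I\cup B\times\partial I\subset B\times I$ is a closed cofibration.
\end{description}

\head{Definition.} An {\it equivalence\/} of operads is an operad map whose
$k$-th component is a $\Sigma_k$-equivariant homotopy equivalence for every
$k$. An {\it $E_n$ operad\/} is one joined to the little $n$-cubes operad
$\scC_n$ by a zigzag of equivalences. A poset operad $\scP$ is $E_n$ if
$|\scP|$ is.

\bigskip
My purpose is to give a short proof of the main theorem of Fiedorowicz
\cite{F}, which builds $E_n$ operads out of labelled complete graphs. Here is
his construction.

\head{Definition.} For a $\ZZ/2$-space $X$, let
$RX(k)\cong X^{\binom k2}$ be the space of {\it labellings\/} $f$, which
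assign a point $f(a,b)\in X$ to any two distinct $a,b\in\{1,\dots,k\}$,
subject to $f(b,a)=\overline{f(a,b)}$. These spaces form an operad $RX$.
The group $\Sigma_k$ permutes the vertices $1,\dots,k$. The composite of $f$
with $g_1,\dots,g_k$ has one block of vertices for each $g_a$. It is labelled
by $g_a$ inside block $a$, and by $f(a,b)$ from block $a$ to block $b$.
The same formulas define a functor $R$ on $\ZZ/2$-sets and on
$\ZZ/2$-posets.

\bigskip
Fix an integer $n\ge1$. Let $Q=\{1,\dots,n\}\times\{+,-\}$, where
$(i,\epsilon)<(j,\delta)$ iff $i<j$, and $\ZZ/2$ reverses the sign. This is
the poset $\scK^{(n)}(2)$ of Berger's complete graphs operad, and $RQ$ is the
operad called $RU\scK^{(n)}$ in \cite{F}.

\head{Definition.} A {\it hemispherical space\/} is a $\ZZ/2$-space $X$
with closed subspaces $\emptyset=X_0\subset X_1\subset\dots\subset X_n=X$
and nonempty closed subspaces $D_1,\dots,D_n$, the {\it hemispheres\/}, such
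that for each $i$:
\begin{description}
\item[{\rm (i)}] $D_i\cup\overline{D_i}=X_i$ and
$D_i\cap\overline{D_i}=X_{i-1}$.
\item[{\rm (ii)}] There is a homotopy $H:D_i\times I\to D_i$ from the
identity to a constant map, with $H(x,t)\notin X_{i-1}$ whenever $t>0$.
\item[{\rm (iii)}] The inclusion $X_{i-1}\subset D_i$ is a cofibration.
\end{description}
The {\it type\/} $c(x)\in Q$ of a point is $(i,+)$ if $x\in D_i-X_{i-1}$,
and $(i,-)$ if $x\in\overline{D_i}-X_{i-1}$. Thus $c$ is equivariant, and
$D_i$ is the set of points of type $\le(i,+)$. For a poset suboperad
$\scP\subset RQ$ put
$$R_\scP X(k)=\{f\in RX(k)\mid c\circ f\in\scP(k)\}.$$
This is a suboperad of $RX$, being the inverse image of $\scP$ under the map
$Rc$ of operads of sets.

\head{Remark.} This is the hemispherical cellular decomposition of \cite{F}
with its recursion written out. (There $X_1\simeq S^0$, and $D_1$ is one of
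its two components.) Closedness and condition (iii) belong to the general
definition of a cellular decomposition in \cite{F}. They are not repeated in
the hemispherical definition, but are used immediately after it, when the
hemispheres are taken as the cells of such a decomposition over $Q$.
Example 2 below shows that the theorem would be false if (iii) were omitted.
The set $\{f\mid c\circ f=P\}$ is the interior of the cell $C_P$ of
\cite{F}, so the two definitions of $R_\scP X$ agree.

\head{Theorem (Fiedorowicz \cite[Theorem 2]{F}).} For every hemispherical
space $X$ and every $E_n$ poset suboperad $\scP\subset RQ$, the operad
$R_\scP X$ is $E_n$.

\bigskip
The only earlier proof I know of is the sketch in \cite{F}, which follows
Berger's method \cite{Be}. In every arity one intersects the cells of $RX(k)$
with $R_\scP X(k)$. One has to show that these truncated cells are
contractible and that their boundary inclusions are still cofibrations, a
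point which \cite{F} refers to the literature. One then forms an operad of
homotopy colimits and compares it both with $|\scP|$ and with the ordinary
colimits. The later comparison method of Beuckelmann and Moerdijk
\cite[\S3]{BM} also passes through homotopy colimits, with hypotheses to be
checked in every arity. Such hypotheses can be delicate: Schlichtkrull
\cite{Sch} observed that an analogous cofibrancy condition used in
\cite{BFSV} fails.

None of these steps is needed. The idea is to change $X$ before applying $R$.
It turns out that all hemispherical spaces are homotopy equivalent through
maps and homotopies which preserve the type of every point. Such maps and
homotopies respect any condition on the types of the labels, so they pass to
$R_\scP$ whatever $\scP$ may be. This leaves only the sphere $|Q|$, where
there is an explicit retraction.

\head{Definition.} A map $\phi:X\to Y$ of hemispherical spaces is
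{\it strict\/} if it is equivariant and $c(\phi(x))=c(x)$ for all $x$.
A {\it strict homotopy\/} is a homotopy through strict maps.

\head{Theorem 1.} If $X$ and $Y$ are hemispherical spaces, then there is a
strict map $X\to Y$, and any two such maps are strictly homotopic.

\pf Let $(K,L)$ be $(*,\emptyset)$ for the first assertion and
$(I,\partial I)$ for the second. Give $(x,t)\in X\times K$ the type of $x$,
and let $\ZZ/2$ act on the first factor. We must extend a strict map
$F:X\times L\to Y$ to a strict map on $X\times K$.

Suppose inductively that $F$ has been strictly extended over
$X\times L\cup X_{i-1}\times K$. This subspace meets $B=D_i\times K$ in
$$A=X_{i-1}\times K\cup D_i\times L,$$
and $A\subset B$ is a closed cofibration by (iii) and (b). Let $E$ be the
$i$-th hemisphere of $Y$, with contraction $H$ as in (ii). Since $F$
preserves types, $F(A)\subset E$. The map $F|_A:A\to E$ is homotopic to a
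constant, so by the homotopy extension property it extends to some
$G:B\to E$. Choose $u$ as in (a) and set
$$F(b)=H\bigl(G(b),u(b)\bigr),\qquad b\in B.$$
On $A$ this is the map we already had. If $b\in B-A$, then $b$ has type
$(i,+)$, and so does $F(b)$, because $u(b)>0$.

Now define $F$ on $\overline B$ by $F(\overline b)=\overline{F(b)}$. This is
consistent, since $B\cap\overline B=X_{i-1}\times K$ and $F$ was equivariant
on its previous domain. The pieces are closed, so we have a continuous strict
extension over $X\times L\cup X_i\times K$. The induction ends at $i=n$.
\done

\bigskip
Fiedorowicz's theorem is contained in the following statement, in which
$\scP$ is arbitrary and a single map replaces the zigzag.

\head{Theorem 2.} For every hemispherical space $X$ and every poset
suboperad $\scP\subset RQ$ there is an equivalence of operads
$$|\scP|\longrightarrow R_\scP X.$$
In particular $R_\scP X$ is $E_n$ if and only if $\scP$ is.

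\pf A point of the realization of a finite poset is uniquely a convex
combination $z=t_0q_0+\dots+t_rq_r$ with $q_0<\dots<q_r$ and all $t_j>0$.
Write $\tp(z)=q_r$. The realization of an order preserving map commutes
with $\tp$.

The sphere $S=|Q|$ is a hemispherical space. Here $S_i$ is the subcomplex
spanned by the vertices $(j,\pm)$ with $j\le i$, the hemisphere $D_i$ is the
cone on $S_{i-1}$ with apex $(i,+)$, and $H$ is the linear contraction to the
apex. The type of a point $z\in S$ is $\tp(z)$.

By Theorem 1 there are strict maps $\phi:S\to X$ and $\psi:X\to S$, and both
composites are strictly homotopic to the identity. Apply these maps and
homotopies to each label of a labelling $f$. This commutes with $\Sigma_k$
and does not change $c\circ f$. Hence the operad map $R\phi$ restricts to an
equivalence
$$R_\scP S\stackrel{\simeq}{\longrightarrow}R_\scP X.$$

Since realization commutes with finite products, the evaluations
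$RQ(k)\to Q$, $q\mapsto q(a,b)$, identify the operads $|RQ|$ and $RS$. These
evaluations preserve order, so $c\circ z=\tp(z)$ for $z\in|RQ(k)|$.
Therefore
$$R_\scP S(k)=\bigl\{z\in|RQ(k)|\ \big|\ \tp(z)\in\scP(k)\bigr\},$$
and $|\scP|$ is a suboperad of $R_\scP S$. Write $z\in R_\scP S(k)$ as
$z'+z''$, where $z'$ collects the terms $t_jq_j$ with $q_j\in\scP(k)$. Let
$w'$ and $w''$ be the sums of the coefficients in $z'$ and $z''$. The top
vertex occurs in $z'$, so $w'>0$, and the homotopy
$$h_s(z)=\frac{z'+(1-s)z''}{w'+(1-s)w''},\qquad s\in I,$$
is continuous and leaves $\tp(z)$ unchanged. It is a $\Sigma_k$-equivariant
strong deformation retraction of $R_\scP S(k)$ onto $|\scP(k)|$. Thus
$|\scP|\subset R_\scP S\to R_\scP X$ is a composite of two equivalences.
\done

\head{Remark.} That $R_\scP S$ deformation retracts onto $|\scP|$ is stated
in \cite{F}, as the first example following the theorem. The formula above is
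the usual retraction onto a full subcomplex. What I have added is the
reduction of the general theorem to that example. The induction proving
Theorem 1 is modelled on the classical carrier lemma
(cf. \cite[Lemma 10.1]{Bj}). That argument alone would only send closed cells
into closed cells, which is not enough here, since $\scP(k)$ need not be
closed downwards in $RQ(k)$. The correction $H(G(b),u(b))$ is a familiar way
of pushing a map off a homotopy negligible set (cf. \cite{T}).

\head{Examples.} The first example recalls the standard choices of $\scP$.
The second concerns the statement of the theorem and plays no part in its
proof.
\begin{enumerate}
\item Read $q(a,b)=(i,+)$ as an arrow from $a$ to $b$ of color $i$. The
labellings with no directed cycle form the complete graphs operad
$\scK^{(n)}$ \cite{Be}, which contains the $n$-fold monoidal operad $\scM_n$
\cite{BFSV}. Both are $E_n$, and Theorem 2 transfers this to $R_\scP X$.
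If $E_n$ is defined using weak equivalences, Theorem 2 applies just as well.
In that sense every suboperad of $RQ$ which contains $\scM_n$ and has no
directed cycle of a single color is $E_n$, by \cite[Theorem 1.2]{Sch}.

\item Condition (iii) cannot be dropped. Take $n=2$ and an uncountable set
$\Lambda$. Let $\one\in\RR^\Lambda$ have all coordinates $1$, and let
$e_\lambda$ be the unit vectors. Form the compact Hausdorff space
$$X=\bigl([0,1]^\Lambda\cup[-1,0]^\Lambda\bigr)\big/(\one\sim-\one).$$
Translation by $\mp\one$ exchanges the two cubes and defines a free
involution. The multiples of $\one$ form a circle, onto which $X$ deformation
retracts linearly. Put $D_1=\{0\}$ and $D_2=[0,1]^\Lambda$, with
$H(x,t)=(1-t)x+\frac t2\one$. The hemispheres are closed, and (i) and (ii)
hold. I claim that $Z=R_{\scK^{(2)}}X(3)$ is not homotopy equivalent to
$\scC_2(3)$.

In the coordinates $(f(1,2),f(2,3),f(3,1))$, the space $Z\subset X^3$
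consists of the triples whose types do not all have the same sign. Let
$\Gamma$ be the circle $v_1+v_2+v_3=0$, $\|v\|=\frac12$ in $\RR^3$, and
consider the loops
$$\gamma_\lambda:\Gamma\to Z,\qquad
\gamma_\lambda(v)=(v_1e_\lambda,v_2e_\lambda,v_3e_\lambda).$$
It suffices to show that all of them are essential, and that every map
$g:Z\to\scC_2(3)\subset\RR^{12}$ is constant on one of them.

Suppose $\gamma_\lambda$ extends over a disk, and let $M\subset X$ be the
union of the images of the three coordinates of the extension. The space
$M-X_1$ is Lindel\"of, being a continuous image of a separable metric space.
So it is covered by countably many of the open sets
$\{x: |x_\mu|>0,\ |x_\nu|<1\}$. Choose weights $w_\mu\ge0$ with sum $1$ which
are positive at $\lambda$ and at all indices occurring in this cover. The map
$$r:X\to T=\RR/2\ZZ,\qquad r(x)=\textstyle\sum_\mu w_\mu x_\mu,$$
sends the points of $M$ of the four types into the four disjoint sets
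$\{0\}$, $\{1\}$, $(0,1)$, $(-1,0)$. Hence
$(x,y,z)\mapsto(r(x)-r(z),r(y)-r(z))$ carries our disk into $T^2-\{0\}$.
But it carries $\gamma_\lambda$ to a small ellipse around the puncture, which
represents the commutator of two free generators of the fundamental group.
This is a contradiction.

Now let $g$ be given. For each nonconstant triple of signs $\epsilon$ and
each integer $m\ge3$, the space $Z$ contains the compact cube
$\prod_{j=1}^3\epsilon_j[\frac1m,1-\frac1m]^\Lambda$. By the
Stone--Weierstrass theorem, the restriction of $g$ to such a cube depends on
only countably many coordinates. So there is a $\lambda$ such that none of
these restrictions depends on the three $\lambda$-coordinates. Let $v$ range
over the arc of $\Gamma$ on which all $\epsilon_jv_j\ge0$. For fixed
$t\in(0,1]$ the points
$$\bigl((1-t)v_je_\lambda+\tfrac t2\epsilon_j\one\bigr)_{j=1,2,3}$$
lie in one of the cubes and differ only in their $\lambda$-coordinates, so
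$g$ takes a single value on them. Letting $t\to0$, we see that
$g\gamma_\lambda$ is constant on this arc. The six arcs cover the connected
space $\Gamma$, so $g\gamma_\lambda$ is constant.
\end{enumerate}

\end{document}
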